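\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Eeq}{E_{\mathrm{eq}}}
\newcommand{\Zeq}{Z_{\mathrm{eq}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mult}{mult}

\title{A short proof of the structure theorem for\\ divisorial Mori contractions of submaximal length.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Höring and Novelli \cite{HN} described the Mori contractions of maximal length. Dewer \cite{Dew} treated divisorial contractions of length one less, whose exceptional divisor turns out to be birational to a family of projective spaces or to a quadric bundle. We give a shorter proof of Dewer's theorem, which needs no characterization of projective spaces or quadrics among singular varieties, and no simultaneous normalization. Quadrics are handled by Castelnuovo--Mumford regularity. Degenerations of projective spaces are handled by an elementary observation: if lines do not break, the degeneration defines a norm, and its unit ball gives coordinates in which one can pass to the limit.
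\end{abstract}

\section{Introduction}

We work over $\C$. A smooth Fano variety on which all rational curves have large anticanonical degree is a projective space:

\begin{theorem}[\cite{CMSB}, \cite{Ke}]
\label{thm:CMSB}
Let $F$ be a smooth Fano $n$-fold such that $-K_F\cdot C\geq n+1$ for all rational curves $C\subset F$. Then $F\simeq \bbP^n$.
\end{theorem}

For a contraction, the corresponding invariant is the length.

\begin{definition}[Length]
The length $l(f)$ of an elementary Mori contraction $f:X\to Y$ is the least value of $-K_X\cdot \Gamma$, where $\Gamma$ runs through the rational curves contracted by $f$. A curve attaining this value is called \emph{minimal}.
\end{definition}

When $X$ is smooth and $f$ is divisorial, the Ionescu--Wiśniewski inequality \cite{Io}, \cite{Wi} gives $l(f)\leq n$, where $n$ is the dimension of the general nontrivial fibre. The case of equality is covered by \cite{HN}. The \emph{submaximal} case $l(f)=n-1$ is the subject of \cite{Dew}. For fourfolds in which a divisor is contracted to a curve, a more precise description had been obtained by Takagi \cite{Ta}. The purpose of this paper is to simplify the proof of the main theorem of \cite{Dew}.

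\subsection{Setup and statement of the theorem}

\begin{setup}
\label{setup}
The variety $X$ is smooth and projective, and $f:X\to Y$ is a divisorial elementary Mori contraction with exceptional prime divisor $E$. We put $Z=f(E)$, $d=\dim Z$ and $n=\dim E-d$, and we assume $l(f)=n-1$, so that $n\geq 2$. We fix a minimal curve $\Gamma$ and put $e=-E\cdot\Gamma$.
\end{setup}

\noindent
\textbf{Notation.} The fibre of $E$ over $z\in Z$ is written $E_z$. The points with $\dim E_z=n$ form an open set $\Zeq\subset Z$, whose preimage in $E$ is $\Eeq$. By the normalization of a fibre we mean that of its reduction.

\vspace{.2cm}
\noindent
\textbf{Terminology.} A \emph{quadric} is any hypersurface of degree $2$ in $\bbP^{n+1}$. A \emph{quadric bundle} is a flat family of quadrics in the projectivization of a vector bundle of rank $n+2$.

\begin{theorem}[\cite{Dew}, Theorem 1.5]
\label{thm:main}
In Setup \ref{setup}, the degree $-E\cdot\Gamma$ equals $1$ or $2$.
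\begin{enumerate}
\item[$\bullet$] If $-E\cdot\Gamma=2$, every fibre of $\Eeq\to\Zeq$ has normalization $\bbP^n$, and $\Eeq\to\Zeq$ is birational to a family of projective spaces. For even $n$, the variety $\Eeq$ is the projectivization of a vector bundle on $\Zeq$.
\item[$\bullet$] If $-E\cdot\Gamma=1$, then $\Eeq\to\Zeq$ is birational to a quadric bundle. Each of its reducible fibres has two components, and their reductions are isomorphic to $\bbP^n$.
\end{enumerate}
\end{theorem}

As in \cite{Dew}, the birational models are proper over $\Zeq$; they are described in Theorems \ref{thm:two} and \ref{thm:one}. The last assertion is slightly stronger than in \cite{Dew}, where the components are only shown to be normalized by $\bbP^n$.

The proof in \cite{Dew} applies the main theorem of \cite{CMSB} for singular varieties to both general and special fibres. It recognizes quadrics through a parity argument on conductors and two results of singular adjunction theory. It then builds the models by simultaneous normalization, the Fischer--Grauert theorem and Rossi's modification. None of these is used here. Our argument has four steps.

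\begin{enumerate}
\item Bend-and-break bounds the degree of a curve and the multiplicity of $E$ by a single inequality. This gives $e\leq 2$. For $e=2$ it also shows that the general fibre is smooth, so that Theorem \ref{thm:CMSB} applies (Proposition \ref{prop:general}).
\item If $e=1$ or $n$ is even, there is locally a finite map $E\to\bbP^n\times Z$. One regularity computation for this map yields both the quadrics and the projective bundle (Proposition \ref{prop:regular}).
\item Special fibres are reached along curves in $Z$. A limit of quadrics is a quadric. A limit of projective spaces is controlled by a function on a vector space, which is a norm because the triangle inequality involves only one line of $\bbP^n$ at a time (Lemma \ref{lem:norm}).
\item An intersection number shows that each such limit fills the whole fibre (Lemma \ref{lem:branch}).
\end{enumerate}

We keep from \cite{Dew} the idea of bounding $e$ by deforming curves on a local complete intersection, and the application of \cite{AW} to the divisor called $H$ below. The use of the length to prevent lines from breaking comes from \cite[\S 3]{HN}, where degenerations of $\bbP^n$ are studied by means of the singular case of \cite{CMSB}. The Hilbert polynomial computation in step 2 is the classical one behind \cite{KO}, and Lemma \ref{lem:birational} is a covering argument of the kind used in \cite{CMSB}. For the relation between norms and lattices see \cite{GI}; a related approach to good reduction of endomorphisms of $\bbP^n$ appears in \cite{PST}.

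Step 4 has no counterpart in \cite{Dew}. There, in the proofs of Lemma 4.3 and Corollary 4.8, a fibre of $\Eeq$ is identified with the image of a single fibre of the model. This requires an argument, since $Z$ could a priori have several branches at a point. The example in \S 5 illustrates the issue.

\section{Prerequisites}

We use the following standard properties of $f$. All contracted curves are numerically proportional to $\Gamma$, and a divisor of degree zero on $\Gamma$ is linearly equivalent to the pullback of a Cartier divisor on $Y$ \cite[Theorem 3.7]{KM}. We have $e>0$ by the negativity lemma \cite[Lemma 3.39]{KM}. The divisor $E$ is covered by contracted rational curves \cite[Theorem 1]{Ka}. The fibres of $\Eeq\to\Zeq$ are connected and of pure dimension $n$. A general fibre $F$ is reduced and is cut out in $E$ by $d$ local coordinates of $Z$, so it is Gorenstein with $K_F=(K_X+E)|_F$.

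Besides Theorem \ref{thm:CMSB}, we rely on the three statements below.

\begin{theorem}[Deformations of rational curves]
\label{thm:mori}
\leavevmode
\begin{enumerate}
\item[$(i)$] \cite[II.1.3]{Kol} Let $V$ be a variety with local complete intersection singularities, and let $g:\bbP^1\to V$ be a morphism whose image meets the smooth locus. Then
$$
\dim_g\Hom(\bbP^1,V)\geq -\deg g^*K_V+\dim V.
$$
\item[$(ii)$] (Bend-and-break, \cite[II.2.14 and \S II.5]{Kol}.) Let $V$ be a polarized projective scheme and $x\in V$. The rational curves of least degree among those through $x$ sweep out a closed set $V_x$. If $g$ is the normalization of one of them and $g(0)=x$, then
$$
\dim_g\Hom(\bbP^1,V;0\mapsto x)\leq \dim V_x+1.
$$
\end{enumerate}
\end{theorem}

\begin{theorem}[Vanishing and freeness]
\label{thm:vanishing}
In Setup \ref{setup}, let $H$ be an $f$-ample divisor with $(K_X+rH)\cdot\Gamma=0$.
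\begin{enumerate}
\item[$(i)$] (Kawamata--Viehweg, \cite[Theorem 1-2-3]{KMM}.) We have $R^if_*\cO_X(tH)=0$ for $i>0$ and $t\geq -r$.
\item[$(ii)$] \cite[Theorem 5.1]{AW} The map $f^*f_*\cO_X(H)\to\cO_X(H)$ is onto along every fibre of dimension at most $r+1$.
\end{enumerate}
\end{theorem}

The value $t=-r$ is allowed in $(i)$ because $f$ is birational.

\begin{theorem}[Regularity and duality]
\label{thm:coherent}
Let $S$ be an affine variety.
\begin{enumerate}
\item[$(i)$] (Mumford, \cite[Example 1.8.24]{Laz}.) If a coherent sheaf $\mathcal A$ on $\bbP^n\times S$ satisfies $H^i(\mathcal A(k-i))=0$ for $1\leq i\leq n$, then $\mathcal A(k)$ is globally generated.
\item[$(ii)$] (A case of Grothendieck duality, \cite[III.11.1]{Har}.) Let $V$ be a Gorenstein variety, projective over $S$. If all cohomology groups of a line bundle $L$ on $V$ vanish, then so do those of $\omega_V\otimes L^{-1}$.
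\end{enumerate}
\end{theorem}

\section{The general fibre of the exceptional divisor}

We measure degrees of contracted curves with $-K_X$. For $x\in\Eeq$, the set $V_x$ is the one given by Theorem \ref{thm:mori}$(ii)$ for the fibre through $x$.

\begin{lemma}
\label{lem:mult}
Let $x\in\Eeq$, and let $C$ have least degree among the contracted rational curves through $x$. If $C$ meets the smooth locus of $E$, then
$$
-K_E\cdot C+\mult_xE-1\;\leq\;\dim V_x+1\;\leq\; n+1.
$$
\end{lemma}

\begin{proof}
Put $m=\mult_xE$, and let $g:\bbP^1\to C$ be the normalization, with $g(0)=x$. Let $\sigma$ be the blow-up of $X\times\bbP^1$ at $(x,0)$, with exceptional divisor $P$. The strict transform $W$ of $E\times\bbP^1$ is a hypersurface in a smooth variety, with $\dim W=\dim X$ and
$$
K_W=\sigma^*K_{E\times\bbP^1}+(\dim X-m)P|_W.
$$
The graph of $g$ is smooth, so it lifts to a morphism $h:\bbP^1\to W$ with $\deg h^*P=1$. By Theorem \ref{thm:mori}$(i)$,
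$$
\dim_h\Hom(\bbP^1,W)\geq (-K_E\cdot C+2)-(\dim X-m)+\dim X=-K_E\cdot C+m+2.
$$
A deformation of $h$ still meets $P$ and has degree one over $\bbP^1$. Up to an automorphism of $\bbP^1$, it is therefore the lifted graph of a morphism $\bbP^1\to E$ sending $0$ to $x$. Hence
$$
\dim_g\Hom(\bbP^1,E;0\mapsto x)\geq -K_E\cdot C+m-1.
$$
These deformations of $g$ are contracted by $f$, so they stay in the fibre through $x$. We conclude by Theorem \ref{thm:mori}$(ii)$.
\end{proof}

\begin{proposition}
\label{prop:general}
We have $e\in\{1,2\}$. If $e=2$, the general fibre of $E\to Z$ is isomorphic to $\bbP^n$, and its lines are minimal curves.
\end{proposition}

\begin{proof}
Let $D$ be a component of a general fibre $F$. For dimension reasons $D$ is not contained in the singular locus of $E$. Choose a point $x\in D$ which is smooth on $E$ and lies on no other component of $F$. A contracted rational curve of least degree through $x$ is numerically equivalent to $\lambda\Gamma$ with $\lambda\geq1$, and Lemma \ref{lem:mult} gives
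$$
\lambda(n-1+e)\leq\dim V_x+1\leq n+1.
$$
Thus $e\leq2$.

If $e=2$, then $\lambda=1$ and $\dim V_x=n$, so $V_x=D$. Every $y\in D$ therefore lies on a minimal curve through the smooth point $x$. Lemma \ref{lem:mult}, applied to this curve at $y$, gives $\mult_yE=1$. So $E$ is smooth along its general fibre, and $F$ is smooth by generic smoothness. Since $-(K_X+E)\cdot\Gamma=n+1$, the ample divisor $-K_F$ has degree at least $n+1$ on all rational curves, with equality exactly on the minimal ones. We conclude by Theorem \ref{thm:CMSB}.
\end{proof}

\begin{proposition}
\label{prop:regular}
\leavevmode
\begin{enumerate}
\item[$(i)$] If $e=2$ and $n$ is even, $\Eeq$ is the projectivization of a vector bundle of rank $n+1$ on $\Zeq$.
\item[$(ii)$] If $e=1$, then $-E|_{\Eeq}$ is very ample locally over $\Zeq$, and it embeds the general fibre as a quadric.
\end{enumerate}
\end{proposition}

\begin{proof}
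Put $H=-K_X+(\frac n2-1)E$ in case $(i)$ and $H=-E$ in case $(ii)$, so that $H\cdot\Gamma=1$. Write $\cO(t)$ for $\cO(tH)$. We replace $Y$ by a small affine neighbourhood of a point $z\in\Zeq$. Then
$$
Z=\Zeq,\qquad \omega_X\simeq\cO_X(1-n),\qquad \cO_X(-E)\simeq\cO_X(e),\qquad \omega_E\simeq\cO_E(1-n-e).
$$
Theorem \ref{thm:vanishing}$(i)$ and the sequence $0\to\cO_X(t+e)\to\cO_X(t)\to\cO_E(t)\to0$ give
\begin{equation}
\label{eq:vanishing}
H^i(\cO_E(t))=0\qquad\text{for } i>0 \text{ and } t\geq 1-n.
\end{equation}
They also show that $H^0(\cO_Y)=H^0(\cO_X)\to H^0(\cO_E)$ is onto, whence $H^0(\cO_E)=H^0(\cO_Z)$.

By Theorem \ref{thm:vanishing}$(ii)$, there are sections $s_0,\dots,s_n$ of $\cO_E(1)$ with no common zero on $E_z$, and hence none on $E$ after shrinking $Y$. As $H$ is $f$-ample, they define a finite morphism
$$
\pi:E\to\bbP^n\times Z,
$$
which is surjective for dimension reasons. Put $\mathcal A=\pi_*\cO_E$, so that $H^i(\mathcal A(t))=H^i(\cO_E(t))$.

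\vspace{.2cm}
$(i)$ The line bundle $\cO_E(-1)$ has no sections, being negative on curves which cover $E$. It has no higher cohomology either, by (\ref{eq:vanishing}) and $n\geq2$. By duality, all cohomology groups of $\omega_E(1)\simeq\cO_E(-n)$ vanish. Together with (\ref{eq:vanishing}), this lets us apply Theorem \ref{thm:coherent}$(i)$ with $k=0$. Thus $\mathcal A$ is generated by $H^0(\mathcal A)=H^0(\cO_Z)$, which means that $\cO_{\bbP^n\times Z}\to\mathcal A$ is onto. So $\pi$ is a surjective closed embedding into a variety, hence an isomorphism. Since $H$ is defined globally, $f_*\cO_E(H)$ is locally free of rank $n+1$ on $\Zeq$, and $\Eeq$ is its projectivization.

\vspace{.2cm}
$(ii)$ By (\ref{eq:vanishing}) and Theorem \ref{thm:coherent}$(i)$ with $k=1$, we can complete $s_0,\dots,s_n$ to sections $s_0,\dots,s_N$ which generate $\mathcal A(1)$. The affine open sets $\{s_j\neq0\}$ with $j\leq n$ cover $E$, and their coordinate rings are generated over $H^0(\cO_Z)$ by the $s_i/s_j$. Hence the $s_i$ embed $E$ in $\bbP^N\times Z$.

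By generic base change, a general fibre $F$ satisfies (\ref{eq:vanishing}) for $1-n\leq t\leq 1$. As $F$ is reduced and connected with $\omega_F\simeq\cO_F(-n)$, we get
$$
\chi(\cO_F)=1,\qquad \chi(\cO_F(t))=0\ \text{ for } -n<t<0,\qquad \chi(\cO_F(-n))=(-1)^n.
$$
These $n+1$ values determine the Hilbert polynomial of $F$, and they are the same as for a quadric. So $F$ has degree $2$ and $h^0(\cO_F(1))=n+2$, and the very ample bundle $\cO_F(1)$ embeds $F$ as a quadric.
\end{proof}

\section{Proof of the main theorem}

\subsection{Limit fibres}

Fix a smooth dense open set $Z^\circ\subset\Zeq$ over which $E$ is flat, with fibres as described in Proposition \ref{prop:general} if $e=2$, and in Proposition \ref{prop:regular}$(ii)$ if $e=1$.

\begin{definition}[Limit fibre]
Let $(T,0)$ be a smooth pointed curve and $\gamma:T\to\Zeq$ a morphism with $\gamma(0)=z$ and $\gamma(T\setminus 0)\subset Z^\circ$. The closure in $X\times T$ of the family $(E_{\gamma(t)})_{t\neq0}$ is flat over $T$. Its fibre over $0$ is a subscheme of $E_z$, which we call a \emph{limit fibre} at $z$.
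\end{definition}

Such a curve $\gamma$ exists in each analytic branch of $Z$ at $z$: take a curve through the corresponding point of the normalization of $Z$. The hypothesis of the next lemma will be verified in \S\ref{sec:two} for $e=2$ and in \S\ref{sec:one} for $e=1$.

\begin{lemma}
\label{lem:branch}
Assume that every limit fibre is either irreducible, or a union of two copies of $\bbP^n$ which are polarized by $-E$ as linear spaces and share a line. Then at every $z\in\Zeq$ the variety $Z$ has a single branch, and every limit fibre at $z$ has the same support as $E_z$.
\end{lemma}

\begin{proof}
We work over a small analytic neighbourhood of $z$ in $Y$, in which the irreducible components $Z_1,\dots,Z_s$ of $Z$ are its branches at $z$. All fibres have dimension $n$, so each component of $E$ maps onto some $Z_i$. We group the components accordingly and write $E=G_1+\dots+G_s$. The divisors $G_i$ are Cartier since $X$ is smooth. The fibres over $Z_i\cap Z^\circ$ lie in $G_i$ and miss the other $G_j$. For each $i$, let $F_i$ be any limit fibre along a curve in $Z_i$.

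We first check that $F_i=G_i\cap E_z$ as sets. One inclusion is clear. Conversely, given $x\in G_i\cap E_z$, cut $G_i$ by $n$ general hypersurfaces through $x$. The resulting germ has dimension at least $d$ and meets $E_z$ only at $x$. It is thus finite over the irreducible $d$-dimensional germ $(Z_i,z)$, and so maps onto it. Hence each neighbourhood of $x$ meets the fibres over all points of $Z_i$ close enough to $z$, and $x\in F_i$.

It remains to prove $s=1$. We claim that
\begin{equation}
\label{eq:zero}
G_k\cdot(-E)^{n-1}\cdot D=0\qquad\text{for every component $D$ of $F_i$ and every } k\neq i.
\end{equation}
Indeed, $G_k\cdot(-E)^{n-1}\cdot F_i=0$, because $F_i$ is a flat limit of fibres disjoint from $G_k$. This proves the claim if $F_i$ is irreducible. Otherwise, for both components $D$ the number in (\ref{eq:zero}) is the degree of $G_k$ on their common line, so again it vanishes.

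Suppose $s\geq2$. As $E_z=\bigcup F_i$ is connected, some $G_i$ and $G_j$ with $i\neq j$ meet at a point of $E_z$. Their intersection has pure dimension $n+d-1$ and lies over $Z_i\cap Z_j$, which has dimension at most $d-1$. It therefore contains a component $D$ of $E_z$. Then $D$ is a component of both $F_i$ and $F_j$, so the equality (\ref{eq:zero}) holds for all $k$. Summing over $k$ gives $(-E)^n\cdot D=0$, which is absurd since $-E$ is $f$-ample.
\end{proof}

\subsection{The case $-E\cdot\Gamma=2$}
\label{sec:two}

\begin{theorem}
\label{thm:two}
Assume $e=2$. Then every fibre of $\Eeq\to\Zeq$ has normalization $\bbP^n$. If $E'$ and $Z'$ are the normalizations of $\Eeq$ and $\Zeq$, then $E'\to Z'$ is a $\bbP^n$-bundle, locally trivial in the analytic topology.
\end{theorem}

The proof rests on two lemmas, in which we assume $e=2$.

\begin{lemma}
\label{lem:norm}
The support of any limit fibre is the image of a morphism $\phi:\bbP^n\to \Eeq$ which is a limit of isomorphisms onto fibres over $Z^\circ$.
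\end{lemma}

\begin{proof}
Let $\gamma:T\to\Zeq$ define the limit fibre. Put $R=\cO_{T,0}$ and $\K=\C(T)$, and let $|a|=2^{-\mathrm{ord}_0(a)}$ for $a\in\K$. After a finite base change, which does not alter the limit, the generic fibre of the family is $\bbP^n_\K$. Fix an embedding $X\subset\bbP^N$. The map from the generic fibre to $X$ is given by forms $\Phi_0,\dots,\Phi_N\in\K[x_0,\dots,x_n]$ of some degree $k$, with no common zero in $\bbP^n(\overline\K)$. For $v\in\K^{n+1}$ set
$$
\|v\|=\max_i|\Phi_i(v)|^{1/k}.
$$

\emph{This function is a norm.} A two-dimensional subspace $\Pi\subset\K^{n+1}$ defines a family of lines in the fibres $E_{\gamma(t)}$. Resolving indeterminacies, we obtain a smooth ruled surface $S\to T$ and a morphism $S\to X$. The central fibre $S_0$ consists of rational curves, maps to $E_{\gamma(0)}$, and has total degree $l(f)$. By the definition of the length, exactly one component of $S_0$ is not mapped to a point, and it has multiplicity one. If $S_0$ is reducible, the equality $K_S\cdot S_0=-2$ shows that it contains a $(-1)$-curve other than this component. We blow that curve down, and the morphism to $X$ descends. Repeating this, we may assume that $S$ is $\bbP^1\times T$ near $0$.

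In other words, $\Pi$ has a basis $(u,w)$ in which the forms $\Phi_i|_\Pi$, up to a common scalar, have coefficients in $R$ and reductions with no common zero in $\bbP^1$. Hence there is a constant $c>0$ such that
$$
\|au+bw\|=c\max(|a|,|b|)\qquad\text{for all } a,b\in\K.
$$
Any two vectors lie in some $\Pi$. So $\|\cdot\|$ is an ultrametric norm on $\K^{n+1}$, and the ratio of any two nonzero values lies in $|\K^*|$. After dividing the $\Phi_i$ by a common scalar, we may assume that $\|\cdot\|$ takes the value $1$. All its values then lie in $|\K|$.

\vspace{.2cm}
\emph{Its unit ball gives the coordinates.} The set $\Lambda=\{v:\|v\|\leq1\}$ is an $R$-module spanning $\K^{n+1}$. As the $\Phi_i$ have no common zero, each $x_j$ is integral over $\K[\Phi_0,\dots,\Phi_N]$, and is therefore bounded on $\Lambda$. Thus $\Lambda$ is free of rank $n+1$, and we change coordinates so that $\Lambda=R^{n+1}$. A nonzero vector $v\in\C^{n+1}$ is then primitive in $\Lambda$, so
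$$
\max_i|\Phi_i(v)|=1\qquad\text{for all } v\in\C^{n+1}\setminus\{0\}.
$$
The coefficients of $\Phi_i$ are $\C$-linear combinations of its values on $\C^{n+1}$, so they lie in $R$. The same equality says that the reductions of the $\Phi_i$ have no common zero in $\bbP^n$. After shrinking $T$, the $\Phi_i$ therefore define a morphism $\bbP^n\times T\to X\times T$, which is an isomorphism onto $E_{\gamma(t)}$ over each $t\neq 0$. Being proper, it maps onto the closure of the family. Its restriction over $0$ is the required $\phi$.
\end{proof}

Let $M\subset\Hom(\bbP^n,\Eeq)$ be the closure of the set of isomorphisms onto fibres over $Z^\circ$. It is a variety of dimension $d+\dim\mathrm{PGL}_{n+1}=d+n(n+2)$. Each $\phi\in M$ maps $\bbP^n$ into a fibre, which gives a morphism $M\to\Zeq$. Moreover $-\phi^*K_X$ has degree $l(f)$ on lines; in particular $\phi$ is finite.

\begin{lemma}
\label{lem:birational}
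Every $\phi\in M$ is the normalization of its image.
\end{lemma}

\begin{proof}
Let $D$ be the normalization of the image, polarized by $-K_X$, and let $\psi:\bbP^n\to D$ be the induced finite map. Rational curves in $D$ have degree at least $l(f)$. So $\psi$ maps every line birationally onto a rational curve of least degree.

The complement of $U=\psi^{-1}(D_{\mathrm{reg}})$ has codimension at least two, so $U$ is simply connected and contains a general line $\ell$. Fixing the image of a point imposes at most $n$ conditions on a map to $D_{\mathrm{reg}}$. The two parts of Theorem \ref{thm:mori} thus give $-K_D\cdot\psi(\ell)\leq n+1$. It follows that the ramification divisor $K_U-\psi^*K_D$ has nonpositive degree on $\ell$, so it is zero.

Hence $U\to D_{\mathrm{reg}}$ is the universal covering. Its deck transformations preserve the positive generator $\cO_U(1)$ of the Picard group, so they extend to projective transformations of finite order. A nontrivial one would preserve the line spanned by two eigenvectors with distinct eigenvalues, and would act nontrivially on it. This line would not be mapped birationally by $\psi$. So $\psi$ has degree one and is an isomorphism.
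\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $z\in\Zeq$. Limit fibres are irreducible by Lemma \ref{lem:norm}, so Lemma \ref{lem:branch} applies: the germ $(Z,z)$ is irreducible, and $E_z$ is the image of some $\phi\in M$. By Lemma \ref{lem:birational}, $\phi$ is the normalization of $E_z$.

To trivialize the family near $z$, we rigidify the maps close to $\phi$. Choose general points $p_0,\dots,p_{n+1}\in\bbP^n$. Let $S_i\subset X$ be a small ball of codimension $n$ centred at $\phi(p_i)$, transverse to $\phi$, whose closure meets $E_z$ at no other point. For $\psi\in M$ close to $\phi$, the set $\psi^{-1}(S_i)$ is a single point by the implicit function theorem. Consider the germ at $\phi$ of
$$
B=\{\psi\in M:\psi(p_i)\in S_i\text{ for all } i\}.
$$
It is defined by $n(n+2)$ equations, so $\dim B\geq d$. Two elements of $B$ over the same point of $Z$ normalize the same fibre, so they differ by an automorphism of $\bbP^n$. This automorphism fixes all the $p_i$ and is therefore the identity.

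Thus $B\to(Z,z)$ is injective, hence finite, and it is onto because $(Z,z)$ is irreducible of dimension $d$. The normalization $Z'\to Z$ consequently lifts to $B$ near $z$. Over a neighbourhood of $z$ we obtain a finite surjective map $\bbP^n\times Z'\to E$, which is an isomorphism over $Z^\circ$. Its source is normal, so it is the normalization.
\end{proof}

\subsection{The case $-E\cdot\Gamma=1$}
\label{sec:one}

\begin{theorem}
\label{thm:one}
Assume $e=1$. There are a projective birational morphism $Z'\to\Zeq$ with $Z'$ normal, a quadric bundle $\mathcal Q\to Z'$, and a projective birational morphism $\mathcal Q\to\Eeq$ over $\Zeq$. Every fibre of $\Eeq\to\Zeq$ has the same reduction as a quadric. In particular, the reduction of a reducible fibre consists of two copies of $\bbP^n$ meeting along a hyperplane.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:regular}$(ii)$, locally over $\Zeq$ the divisor $-E$ embeds $E$ in $\bbP^N\times Z$, and the general fibre is a quadric in a linear subspace of dimension $n+1$. Such quadrics are parametrized by a projective bundle over a Grassmannian, so they form a closed subset of the Hilbert scheme of $\bbP^N$. Hence every flat limit of general fibres is a quadric.

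The two components of a reducible quadric share a line, because $n\geq2$. So Lemma \ref{lem:branch} applies and gives the assertions on the fibres.

Let $Z'$ be the normalization of the closure of $Z^\circ$ in the relative Hilbert scheme of $\Eeq\to\Zeq$, and let $q:\mathcal Q\to Z'$ be the universal family. The projective morphisms $Z'\to\Zeq$ and $\mathcal Q\to\Eeq$ are isomorphisms over $Z^\circ$, and $\mathcal Q$ is integral by flatness. All fibres of $q$ are quadrics polarized by $-E$. By cohomology and base change, $q_*\cO_{\mathcal Q}(-E)$ is locally free of rank $n+2$, and $\mathcal Q$ embeds in its projectivization as a quadric bundle.
\end{proof}

Theorem \ref{thm:main} follows from Proposition \ref{prop:general}, Proposition \ref{prop:regular}$(i)$, and Theorems \ref{thm:two} and \ref{thm:one}.

\section{An example of a fibre which is not a limit fibre}

This section is not needed for the proof. It shows that equidimensionality alone does not imply the conclusion of Lemma \ref{lem:branch}. The example is a classical crepant resolution with $n=1$ and reducible exceptional divisor, so it lies outside Setup \ref{setup}.

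The threefold $Y=\{xyz=w^2\}\subset\C^4$ is singular along the union $Z$ of three axes. It is the toric variety of the cone over a triangle with vertices $v_1,v_2,v_3$, whose other lattice points are the midpoints $m_i=(v_j+v_k)/2$, where $\{i,j,k\}=\{1,2,3\}$. Joining the midpoints gives a crepant resolution $X\to Y$. Its exceptional divisor is $E=G_1+G_2+G_3$, where $G_i$ corresponds to $m_i$ and lies over the $i$-th axis. All fibres of $E\to Z$ are curves.

The fibre over the origin consists of the three curves $C_{ij}=G_i\cap G_j$. The relation $m_i+m_j=m_k+v_k$ gives
$$
G_i\cdot C_{ij}=G_j\cdot C_{ij}=-1,\qquad G_k\cdot C_{ij}=1,
$$
so each of them has degree one for $-E$. The limit fibre along the $i$-th axis lies in $G_i$; it is the conic $C_{ij}\cup C_{ik}$, and it does not contain $C_{jk}$. The two components of this conic share only a point, and $G_j$ has degrees $-1$ and $1$ on them, so (\ref{eq:zero}) fails.

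\end{document}
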